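\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\nerve}{\mathrm{Nrv}}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\dist}{\mathbf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{An Inductive Proof for Sparse Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cavanna, Jahanseir, and Sheehy proved that the barcode of their sparse \v Cech filtration is a $(1+\e)$-approximation to the barcode of the offsets.
  We prove this theorem, for the same filtration and with the same constant, by a short induction on the number of points.
  The only geometric step is that the ball around the last point of a greedy permutation is eventually contained in another ball.
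  The comparison with the \v Cech filtration uses only inclusions and holds in every metric space.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A standard way to describe the shape of a finite point set is to grow a ball around each point and record how the homology of the union changes.
These unions are the \emph{offsets}, and the record is their \emph{barcode}.
The barcode can be computed from the \v Cech filtration, which lists the families of balls that have a common point, but this list soon becomes too long.
A sparse filtration shortens it by freezing each ball at some scale and discarding the ball a little later.
Cavanna, Jahanseir, and Sheehy~\cite{cjs} take these two scales from a greedy permutation.
Their main theorem~\cite[Theorem~5]{cjs} states that the barcode then changes by a factor of at most $1+\e$.

Our proof lets a frozen ball start growing again at the moment it would have been discarded, now with radius $\alpha/(1+\e)$ at scale $\alpha$.
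The nerve of these balls lies between two \v Cech complexes by definition.
Either this nerve equals the sparse complex, or the last point of the permutation can be deleted from both without changing their homotopy types.
Induction finishes the argument.

This paper contributes the following.
\begin{enumerate}
  \item A proof of the approximation theorem from one containment of balls (Lemma~\ref{lem:last}) and one induction (Proposition~\ref{prop:equivalence}).
  It needs no lift to a higher dimension, no comparison of unions of balls, no zigzag, and no projections onto nets.
  \item An argument that applies unchanged to \v Cech filtrations in any metric space and to every $\e>0$.
  For Rips filtrations, it also shows that the sparse complex may be replaced by the clique complex of its edges.
\end{enumerate}

We quote two results, both also used in~\cite{cjs}.
One is the stability of barcodes.
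The other is the Persistent Nerve Lemma, which we need only for the familiar fact that the offsets and the ordinary \v Cech filtration have the same barcode.

\paragraph{Related Work.}
Sheehy~\cite{sheehy} introduced sparse Rips filtrations, and variants soon followed~\cite{dfw,botnan,buchet}.
He placed a \emph{relaxed} Rips filtration between two ordinary ones, and the filtration of Section~\ref{sec:clamped} is the \v Cech analogue of that idea.
To reach the sparse filtration, his proof goes through a zigzag of complexes on nets, contiguous projections, and a further family of interpolating complexes.

The proof in~\cite{cjs} is geometric.
It interleaves the offsets with perturbed offsets, lifts the balls to truncated cones, checks that the cones are convex, applies the Persistent Nerve Lemma to them, and projects their union back down.
Our Lemma~\ref{lem:last} is a special case of the Covering Lemma of that paper, and we prove it from scratch.
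The observation that the last vertex of the sparse complex can be merged into a neighbor appears in~\cite[Section~6]{cjs}, where it serves to remove vertices after the theorem has been proved.

Blaser and Brun~\cite{dowker,filtered} treat general Dowker nerves in two stages.
They first interleave the nerve with a truncated nerve, and then shrink the truncated nerve using a parent function.
Their framework needs no convexity, so we do not claim that generality as new.
The choice of a least index in our Lemma~\ref{lem:last} also has a counterpart in~\cite[Section~4]{filtered}.

Deleting a dominated vertex is the strong collapse of Barmak and Minian~\cite{barmak}, which was applied to persistence in~\cite{bpp}.
Two recent preprints use it to analyze other sparse filtrations.
Chubet, Raghvendra, and Sheehy~\cite{crs} use it to construct acyclic carriers for projection maps, from which they obtain an interleaving.
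The preprint~\cite{degree} collapses a complex and a pruned copy onto a common subcomplex, and it gets its approximation bound separately, from unions of balls and the nerve theorem.
That collapsing argument is the closest precedent for our inductive step.

Thus the ingredients are known, and our contribution is the short route through them.
With relaxed radii the interleaving requires no argument, and with induction on the greedy order only the last point needs to be examined.

\section{Background}
\label{sec:background}

\paragraph{Distances and Metrics.}
Let $P=\{p_1,\ldots,p_n\}$ be a set of $n\ge1$ points in a metric space with distance $\dist$.
We write $\ball(p,r)$ for the closed ball in the ambient space, and $P^\alpha:=\bigcup_i\ball(p_i,\alpha)$ for the offsets at scale $\alpha\ge0$.
A metric on $\R^d$ is \emph{convex} if each function $x\mapsto\dist(x,p)$ is convex.
Its balls are then closed convex sets.

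\paragraph{Nerve Complexes.}
The nerve $\nerve\{U_i\}$ of sets $U_1,\ldots,U_n$ is the simplicial complex whose simplices are the nonempty $\sigma\subseteq\{1,\ldots,n\}$ with $\bigcap_{i\in\sigma}U_i\neq\emptyset$.
The \emph{\v Cech complex} is $\cech^\alpha:=\nerve\{\ball(p_i,\alpha)\}$.
The Persistent Nerve Lemma~\cite{chazaloudot}, in the form of~\cite[Theorem~3.9]{bkrr}, says that for finitely many closed convex subsets of $\R^d$ that grow with $\alpha$, the unions and the nerves have isomorphic persistent homology.
So for a convex metric, $\{P^\alpha\}$ and $\{\cech^\alpha\}$ have the same barcode.

\paragraph{Persistent Homology.}
Homology is taken over a field, in any fixed degree.
Two numbers $x,y\in[0,\infty]$ are \emph{within a factor $c$} if $x\le cy$ and $y\le cx$.
As in~\cite{cjs}, one barcode is a \emph{$c$-approximation} to another if their bars can be partially matched so that every bar with birth $s$ and death $t>cs$ is matched, and matched bars have births within a factor $c$ and deaths within a factor $c$.

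We use the Stability Theorem~\cite{proximity} in the form of~\cite[Theorem~6.4]{bl}, read on a logarithmic scale.
\begin{quote}
  Let $\gamma\ge1$, and let $\{F^\alpha\}$ and $\{G^\alpha\}$ be filtrations of finite complexes with $F^{\alpha/\gamma}\subseteq G^\alpha\subseteq F^{\gamma\alpha}$ for all $\alpha$.
  Then their bars can be partially matched so that every bar with $t>\gamma^2s$ is matched, and corresponding endpoints of matched bars are within a factor $\gamma$.
\end{quote}
All our complexes consist of $n$ isolated vertices when $\alpha$ is small, so the logarithmic scale loses nothing at $\alpha=0$.

\paragraph{Dominated Vertices.}
A vertex $j$ of a complex $L$ is \emph{dominated} by a vertex $i\neq j$ if $\sigma\cup\{i\}\in L$ whenever $j\in\sigma\in L$.
Let $L-j$ be the subcomplex of simplices that avoid $j$.
If $j$ is dominated by $i$, then the inclusion $L-j\hookrightarrow L$ is a homotopy equivalence.
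Indeed, transferring the barycentric weight of $j$ linearly to $i$ moves each point of a simplex $\sigma\ni j$ within $\sigma\cup\{i\}$, and this is a deformation retraction onto $L-j$.

\paragraph{Greedy Permutations.}
Put $P_i:=\{p_1,\ldots,p_i\}$.
The \emph{insertion radii} are $\lambda_1:=\infty$ and $\lambda_i:=\dist(p_i,P_{i-1})$ for $i\ge2$.
We assume throughout that the order is \emph{greedy}, meaning that
\begin{equation}\label{eq:greedy}
  \dist(p_j,P_{i-1})\le\lambda_i\qquad\text{for } 2\le i\le j\le n.
\end{equation}
It follows that $\lambda_1\ge\cdots\ge\lambda_n$.
Every prefix of a greedy permutation is greedy and has the same insertion radii.

\section{Clamped Radii}
\label{sec:clamped}

Fix $\e>0$ and set
\[
  c:=1+\e,\qquad R_i:=c\lambda_i/\e,\qquad T_i:=cR_i.
\]
The sparse filtration will freeze the $i$th ball at scale $R_i$ and discard it after scale $T_i$.
Note that $\infty=T_1\ge\cdots\ge T_n$.

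Let $D_i(\alpha)$ be the ball around $p_i$ whose radius is $R_i$ clamped to the interval $[\alpha/c,\alpha]$.
Explicitly,
\[
  D_i(\alpha):=
  \begin{cases}
    \ball(p_i,\alpha)   & \text{if } \alpha\le R_i,\\
    \ball(p_i,R_i)      & \text{if } R_i\le\alpha\le T_i,\\
    \ball(p_i,\alpha/c) & \text{if } T_i\le\alpha.
  \end{cases}
\]
These balls grow with $\alpha$, so the complexes $K^\alpha:=\nerve\{D_i(\alpha)\}$ form a filtration.
Every radius lies in $[\alpha/c,\alpha]$, and hence
\begin{equation}\label{eq:sandwich}
  \cech^{\alpha/c}\subseteq K^\alpha\subseteq\cech^\alpha.
\end{equation}

\begin{lemma}[Last Point Lemma]\label{lem:last}
  If $T_n\le\alpha<\infty$, then $D_n(\alpha)\subseteq D_i(\alpha)$ for some $i<n$.
  In particular, the vertex $n$ is dominated in $K^\alpha$.
\end{lemma}
\begin{proof}
  Let $i$ be the least index with $\dist(p_i,p_n)\le\e\alpha/c$.
  Either $i=1$ and $\lambda_i=\infty$, or~\eqref{eq:greedy} gives $\lambda_i\ge\dist(p_n,P_{i-1})>\e\alpha/c$.
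  In both cases $R_i>\alpha\ge R_n$, so $i\neq n$.
  Since $\alpha/c+\e\alpha/c=\alpha$, the triangle inequality gives
  \[
    D_n(\alpha)=\ball(p_n,\alpha/c)\subseteq\ball(p_i,\alpha)=D_i(\alpha).\qedhere
  \]
\end{proof}

\section{Sparse Filtrations}
\label{sec:sparse}

The balls used in~\cite{cjs} are $b_i(\alpha):=\ball(p_i,\min\{\alpha,R_i\})$ for $\alpha\le T_i$, and $b_i(\alpha):=\emptyset$ for $\alpha>T_i$.
Their \emph{sparse \v Cech filtration} is
\[
  S^\alpha:=\bigcup_{0\le\delta\le\alpha}\nerve\{b_i(\delta)\}.
\]
We have $b_i(\delta)=D_i(\delta)$ for $\delta\le T_i$.
So the balls $b_i(\delta)$ with $i\in\sigma$ have a common point exactly when $\delta\le T_{\max\sigma}$ and $\sigma\in K^\delta$.
Because $K^\delta$ grows with $\delta$, this means that
\begin{equation}\label{eq:sparse}
  \sigma\in S^\alpha\iff\sigma\in K^{\min\{\alpha,\,T_{\max\sigma}\}}.
\end{equation}
In particular, $S^\alpha\subseteq K^\alpha$.

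\begin{proposition}\label{prop:equivalence}
  For every $\alpha\ge0$, the inclusion $S^\alpha\hookrightarrow K^\alpha$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
  We use induction on $n$.
  If $\alpha\le T_n$, which includes the case $n=1$, then $S^\alpha=K^\alpha$ by~\eqref{eq:sparse}.

  Suppose that $\alpha>T_n$.
  By Lemma~\ref{lem:last}, the vertex $n$ is dominated in $K^\alpha$ and in $K^{T_n}$.
  By~\eqref{eq:sparse}, the complexes $S^\alpha$ and $K^{T_n}$ have the same simplices containing $n$, so $n$ is also dominated in $S^\alpha$.
  Thus both vertical maps in the square of inclusions
  \[
    \begin{array}{ccc}
      S^\alpha-n & \longrightarrow & K^\alpha-n\\
      \big\downarrow & & \big\downarrow\\
      S^\alpha & \longrightarrow & K^\alpha
    \end{array}
  \]
  are homotopy equivalences.
  The top row consists of the same two complexes built on $P_{n-1}$, so the top map is a homotopy equivalence by induction.
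  Therefore the bottom map is one as well.
\end{proof}

\begin{theorem}\label{thm:main}
  In any metric space, the barcode of $\{S^\alpha\}_{\alpha\ge0}$ is a $(1+\e)$-approximation to the barcode of $\{\cech^\alpha\}_{\alpha\ge0}$.
  For a convex metric on $\R^d$, it is therefore a $(1+\e)$-approximation to the barcode of the offsets $\{P^\alpha\}_{\alpha\ge0}$.
\end{theorem}
\begin{proof}
  Inclusions commute with one another, so Proposition~\ref{prop:equivalence} shows that $\{S^\alpha\}$ and $\{K^\alpha\}$ have the same barcode.
  By~\eqref{eq:sandwich}, the Stability Theorem applies with $\gamma=\sqrt c$, $F^\alpha=\cech^\alpha$, and $G^\alpha=K^{\gamma\alpha}$.
  It matches every bar with $t>cs$, and it places matched endpoints within a factor $\gamma$.
  Passing from $G$ back to $K$ multiplies all endpoints by $\gamma$.
  This preserves the condition $t>cs$ and leaves matched endpoints within a factor $\gamma^2=c$.
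  The second claim follows from the Persistent Nerve Lemma.
\end{proof}

\section{Rips Filtrations}
\label{sec:rips}

As in~\cite{cjs}, Rips filtrations are a special case.
Any finite metric space $P$ embeds isometrically in $(\R^n,\ell_\infty)$ by $p\mapsto(\dist(p,p_1),\ldots,\dist(p,p_n))$.
Balls there are boxes, and boxes that meet pairwise have a common point.
So $\cech^\alpha$ is the Rips complex, consisting of the subsets of diameter at most $2\alpha$, and Theorem~\ref{thm:main} applies to it.

In this setting $K^\alpha$ is a clique complex, although $S^\alpha$ need not be.
The sparsifications in~\cite{crs,degree} are designed to be clique complexes, which is convenient for computation.
The induction above shows that the edges of $S^\alpha$ can also be used in this way.

\begin{corollary}\label{cor:clique}
  Let $P\subset(\R^d,\ell_\infty)$, and let $\widehat S^\alpha$ be the clique complex of the $1$-skeleton of $S^\alpha$.
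  Then $\{\widehat S^\alpha\}$ and $\{S^\alpha\}$ have the same barcode.
\end{corollary}
\begin{proof}
  Since $K^\alpha$ is a clique complex, $S^\alpha\subseteq\widehat S^\alpha\subseteq K^\alpha$, with equality if $\alpha\le T_n$.
  If $\alpha>T_n$, then $n$ is dominated in $S^\alpha$ by some $i$.
  So $i$ is adjacent to $n$ and to all other neighbors of $n$, and it dominates $n$ in $\widehat S^\alpha$ too.
  Deleting a vertex commutes with taking clique complexes.
  Hence the proof of Proposition~\ref{prop:equivalence} applies to $\widehat S^\alpha\hookrightarrow K^\alpha$, and both filtrations have the barcode of $\{K^\alpha\}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The approximation theorem for sparse filtrations comes down to Lemma~\ref{lem:last}, applied at two scales.
At the current scale it deletes the last point from the clamped nerve, and at scale $T_n$ it deletes the same point from the sparse complex.
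The factor $1+\e$ comes from the clamping alone, and convexity is needed only to pass from the \v Cech filtration to the offsets.

{\small
\begin{thebibliography}{99}

\bibitem{barmak}
J.~A. Barmak and E.~G. Minian.
Strong homotopy types, nerves and collapses.
\emph{Discrete Comput. Geom.}, 47:301--328, 2012.

\bibitem{bkrr}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
\emph{Expo. Math.}, 41(4), 2023.

\bibitem{bl}
U.~Bauer and M.~Lesnick.
Induced matchings and the algebraic stability of persistence barcodes.
\emph{J. Comput. Geom.}, 6(2):162--191, 2015.

\bibitem{dowker}
N.~Blaser and M.~Brun.
Sparse Dowker nerves.
arXiv:1802.03655, 2018.

\bibitem{filtered}
N.~Blaser and M.~Brun.
Sparse filtered nerves.
arXiv:1810.02149, 2018.

\bibitem{bpp}
J.-D. Boissonnat, S.~Pritam, and D.~Pareek.
Strong collapse for persistence.
In \emph{European Symposium on Algorithms}, 2018.

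\bibitem{botnan}
M.~B. Botnan and G.~Spreemann.
Approximating persistent homology in Euclidean space through collapses.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 26:73--101, 2015.

\bibitem{buchet}
M.~Buchet, F.~Chazal, S.~Y. Oudot, and D.~R. Sheehy.
Efficient and robust persistent homology for measures.
arXiv:1306.0039, 2013.

\bibitem{cjs}
N.~J. Cavanna, M.~Jahanseir, and D.~R. Sheehy.
A geometric perspective on sparse filtrations.
arXiv:1506.03797, 2015.

\bibitem{proximity}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas, and S.~Y. Oudot.
Proximity of persistence modules and their diagrams.
In \emph{Symposium on Computational Geometry}, 2009.

\bibitem{chazaloudot}
F.~Chazal and S.~Y. Oudot.
Towards persistence-based reconstruction in Euclidean spaces.
In \emph{Symposium on Computational Geometry}, 2008.

\bibitem{crs}
O.~Chubet, S.~Raghvendra, and D.~R. Sheehy.
Combinatorial sparsification of Vietoris--Rips filtrations.
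arXiv:2612.27430, 2026.

\bibitem{degree}
\emph{Compressed and approximate degree-Rips bifiltrations}.
Preprint, arXiv:2612.35389, 2026.

\bibitem{dfw}
T.~K. Dey, F.~Fan, and Y.~Wang.
Computing topological persistence for simplicial maps.
In \emph{Symposium on Computational Geometry}, 2014.

\bibitem{sheehy}
D.~R. Sheehy.
Linear-size approximations to the Vietoris--Rips filtration.
\emph{Discrete Comput. Geom.}, 49:778--796, 2013.

\end{thebibliography}
}

\end{document}
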